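\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate, 1]{label = (\roman*), font = \upshape}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}

\title{Sizes of cross-intersecting families via cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Xiang--Zhang determined the possible structures of cross-intersecting families that maximize a size function of finite cross-degree, such as the sum or the product of the sizes. Their proof develops an extension of the generating family method.

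We give a short proof of their full theorem, whose only external input is the Kruskal--Katona inequality. We write the size of the second largest family in cascade form and change the last entry of the cascade by $\pm 1$. The resulting inequality gives both the extremal structures and the two bounds on their parameter.
\end{abstract}

\section{Introduction}

We call families of sets $\cF_1, \dots, \cF_d$ {\em cross-intersecting} if every member of $\cF_i$ meets every member of $\cF_j$ whenever $i \neq j$. Asking how large they can be extends the problem solved by Erd\H{o}s--Ko--Rado \cite{EKR61} for one intersecting family.

In 1967, Hilton--Milner \cite{HM67} found the largest sum of the sizes of two nonempty cross-intersecting families of $k$-sets. Extensions to more families and to weighted sums are due to Shi--Frankl--Qian \cite{SFQ22} and Huang--Peng \cite{HP}, among others. In 1986, Pyber \cite{Pyb86} found the largest product, and Matsumoto--Tokushige \cite{MT89} and Tokushige \cite{Tok} continued this work for different uniformities.

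In 2026, Xiang--Zhang \cite{XZ26} placed the sum and the product in the following class of size functions, where they correspond to $c = 0$ and $c = 1$.

\begin{definition}[\cite{XZ26}] \label{def:cross-degree}
For a real number $c \geq 0$, a twice continuously differentiable function $f \colon \RR_{> 0}^d \to \RR$ has {\em cross-degree at most $c$} if
\begin{enumerate}
\item \label{itm:signs} $\partial_{x_i} f > 0$ and $\partial_{x_i x_j} f \geq 0$ for all $i$ and $j$, and
\item \label{itm:cross} $x_j \, \partial_{x_i x_j} f \leq c \, \partial_{x_i} f$ whenever $i \neq j$.
\end{enumerate}
\end{definition}

For $S \subseteq [n]$, write $\cA^S$ for the family of $k$-subsets of $[n]$ that contain $S$, and $\cB^S$ for the family of those that meet $S$. The purpose of this paper is to give a short proof of the main theorem of \cite{XZ26}.

\begin{theorem} \label{thm:main}
Let $d \geq 2$, $c \geq 0$ and $n \geq (k - 1)(c + 2) + 3$, and let $f \colon \RR_{> 0}^d \to \RR$ have cross-degree at most $c$. Among all $d$-tuples of nonempty cross-intersecting families in $\binom{[n]}{k}$, choose $(\cF_1, \dots, \cF_d)$ with $f(|\cF_1|, \dots, |\cF_d|)$ as large as possible. Then there is a set $S \subseteq [n]$ with $1 \leq |S| \leq k$ such that one of the families is $\cB^S$ and the other $d - 1$ are $\cA^S$. In addition,
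\begin{enumerate}
\item \label{itm:main-c} $|S| \in \{1, k\}$ or $2 \leq |S| \leq \lceil c \rceil$, provided that $n \geq 2 (c + 1) k$;
\item \label{itm:main-ends} $|S| \in \{1, k\}$, provided that $n \geq (k - 1) 2^{c + 1} + 3$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:examples} records two by-products of the new proof, Section~\ref{sec:ideas} describes the method and its sources, and Section~\ref{sec:proof} completes the argument.

\subsection{Extensions and an example} \label{sec:examples}

In \cite{XZ26}, Theorem~\ref{thm:main} is stated for $c = 0$ or $c \geq 1$. Our proof also covers $0 < c < 1$. Furthermore, for $k \geq 2$, it uses the assumption $n \geq (k - 1)(c + 2) + 3$ only through its two consequences
\begin{equation} \label{eq:range}
  n > 2 k \quad \text{and} \quad \left(1 + \frac{k - 1}{n - 1}\right)^c < \frac{n - 2}{2 k - 2}.
\end{equation}
For fixed $\delta > 0$ and large $c$, these hold as soon as $n \geq (1 + \delta) c k / \ln c$.

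\begin{example}
For $f = x_1 x_2^{10}$ and $k = 4$, the theorem of \cite{XZ26} requires $n \geq 39$, whereas \eqref{eq:range} holds with $c = 10$ for all $n \geq 24$.
\end{example}

\subsection{Main ideas} \label{sec:ideas}

The proof in \cite{XZ26} has two stages. The first shows that the extremal families are of the form $\cA^S$ and $\cB^S$. It builds a theory of standard generating families, mutations and hinges, and obtains hinges from Hilton's lemma and shifting. The second bounds $|S|$ by comparing three consecutive values of $|S|$.

Our observation is that the second comparison extends to arbitrary sizes, and that it then makes the first stage unnecessary. Write the size of the second largest family as a cascade
\[
  \binom{m_0}{n - k} + \binom{m_1}{n - k - 1} + \dots + \binom{m_t}{n - k - t}.
\]
The Kruskal--Katona theorem then determines all $d$ sizes. Replacing $m_t$ by $m_t \pm 1$ gives two competitors, and maximality yields one inequality, see Proposition~\ref{prop:comparison}. For $t \geq 1$, this inequality contradicts the assumption on $n$. For $t = 0$, the sizes are those of $\cA^S$ and $\cB^S$ with $|S| = n - m_0$, and the inequality gives \ref{itm:main-c} and \ref{itm:main-ends}.

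Several ingredients come from earlier work. Applying the Kruskal--Katona theorem to complements is Daykin's idea \cite{Day74}. Cascades with a varying last term were used for the product in \cite{MT89, Tok}. Comparing two opposite modifications is central to the method of Ahlswede--Khachatrian \cite{AK97}, and Huang--Peng \cite{HP} compare triples of lexicographic initial segments to treat weighted sums. From \cite{XZ26} we take the reduction to two variables, the inequality in Lemma~\ref{lem:three-points}, for which we give a shorter proof, and the case $t = 0$ of the comparison. Everything we use, except for Theorem~\ref{thm:kk}, is proved below.

Section~\ref{sec:size} deals with the size function, and Section~\ref{sec:cascades} with cascades. Section~\ref{sec:proof} combines the two.

\subsection*{Notation}

We fix positive integers $n$ and $k$ with $n > 2 k$, as implied by the assumption of Theorem~\ref{thm:main}, and put $r := n - k > k$. We write $[m] := \{1, \dots, m\}$, with $[0] = \emptyset$, and $\binom{M}{j}$ for the family of $j$-subsets of $M$. For $m \geq 0$, we set $\binom{m}{j} = 0$ unless $0 \leq j \leq m$.

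\section{Size functions at three points} \label{sec:size}

In this section, we prove the one property of the size function that we need besides strict monotonicity. From now on, $f$ has cross-degree at most $c$, and
\[
  g(x, y) := f(x, \dots, x, y).
\]
The next lemma is a form of the first inequality in \cite[Lemma~2.3]{XZ26}.

\begin{lemma} \label{lem:three-points}
Let $0 < x_0 < x < x_1$ and $0 < y_0 < y < y_1$. If $g(x, y) \geq g(x_1, y_0)$ and $g(x, y) \geq g(x_0, y_1)$, then
\[
  \left(\frac{y}{y_0}\right)^c \geq \frac{x_1 - x_0}{x - x_0} \cdot \frac{y_1 - y}{y_1 - y_0}.
\]
\end{lemma}

\begin{proof}
Subtracting a constant, assume that $g(x_0, y_0) = 0$, so that $G := g(x, y) > 0$. Put $\alpha := \frac{x - x_0}{x_1 - x_0}$ and $\beta := \frac{y - y_0}{y_1 - y_0}$. By Definition~\ref{def:cross-degree}\ref{itm:signs}, $g$ is convex in each variable, hence
\[
  g(x, y_0) \leq \alpha \, g(x_1, y_0) \leq \alpha G, \qquad g(x_0, y) \leq \beta \, g(x_0, y_1) \leq \beta G.
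\]
Summing Definition~\ref{def:cross-degree}\ref{itm:cross} over $i < d$ with $j = d$ gives $y \, \partial_{xy} g \leq c \, \partial_x g$ at every point. Thus $y^{-c} \, \partial_x g$ is nonincreasing in the second variable, and integration over $[x_0, x]$ gives
\[
  G - g(x_0, y) \leq (y / y_0)^c \, g(x, y_0).
\]
Therefore $(1 - \beta) G \leq (y / y_0)^c \, \alpha G$, which is the claim.
\end{proof}

\section{Cascades and cross-intersecting families} \label{sec:cascades}

In this section, we bound the size of one family in terms of the size of another, and construct the competitors for the comparison.

Every positive integer $a$ has a unique expression
\[
  a = \sum_{i = 0}^t \binom{m_i}{r - i} \quad \text{with integers} \quad m_0 > m_1 > \dots > m_t \geq r - t \geq 1.
\]
We call $(m_0, \dots, m_t)$ the {\em cascade} of $a$, and associate with $a$ the number
\begin{equation} \label{eq:b}
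  b := \binom{n}{k} - \sum_{i = 0}^t \binom{m_i}{k - i}.
\end{equation}
Whenever $a$ is given, the symbols $t$, $m_i$ and $b$ have this meaning.

\subsection{Shadows}

For a family $\cC$ of $r$-sets, let $\partial_k \cC$ be the family of $k$-sets contained in some member of $\cC$.

\begin{theorem}[Kruskal--Katona \cite{Kat68, Kru63}] \label{thm:kk}
If $\cC$ is a family of $r$-sets with $|\cC| \geq a \geq 1$, then $|\partial_k \cC| \geq \sum_{i = 0}^t \binom{m_i}{k - i}$.
\end{theorem}

The case of equality for $t = 0$ is classical, see \cite{FG86, Kee08, Mor85}. For completeness, we deduce it from Theorem~\ref{thm:kk} by counting degrees, in the spirit of \cite{Kee08}.

\begin{lemma} \label{lem:equality}
Let $m \geq r$ be an integer, and let $\cC$ be a family of $\binom{m}{r}$ sets of size $r$ with $|\partial_k \cC| = \binom{m}{k}$. Then $\cC = \binom{M}{r}$ for some $m$-set $M$.
\end{lemma}

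\begin{proof}
The case $m = r$ is trivial, so let $m > r$. By Pascal's rule,
\[
  \binom{m}{r} - \binom{m - k}{r - k} + 1 = \sum_{i = 0}^{k - 1} \binom{m - 1 - i}{r - i} + \binom{r - k}{r - k}.
\]
By Theorem~\ref{thm:kk}, this many members of $\cC$ already cover $\sum_{i < k} \binom{m - 1 - i}{k - i} + 1 = \binom{m}{k}$ sets of size $k$, that is, all of $\partial_k \cC$. Hence each set in $\partial_k \cC$ lies in at least $\binom{m - k}{r - k}$ members of $\cC$, and the union of these members has at least $m$ points.

Call a subset of a member of $\cC$ a {\em face}. A face of size $j < k$ lies in a face of size $k$, so there are at least $m - j$ ways to add a point to it and obtain a face. Thus each point of $M := \bigcup_{C \in \cC} C$ lies in at least $\frac{(m - 1) \cdots (m - k + 1)}{(k - 1)!} = \binom{m - 1}{k - 1}$ members of $\partial_k \cC$. Double counting gives $|M| \binom{m - 1}{k - 1} \leq k \binom{m}{k}$, that is, $|M| \leq m$. Since $|\cC| = \binom{m}{r}$, the lemma follows.
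\end{proof}

Taking complements turns these two facts into statements about cross-intersecting pairs.

\begin{corollary} \label{cor:bound}
Let $\cA, \cB \subseteq \binom{[n]}{k}$ be cross-intersecting with $|\cA| \geq a \geq 1$.
\begin{enumerate}
\item \label{itm:bound} We have $|\cB| \leq b$.
\item \label{itm:unique} If $(|\cA|, |\cB|) = (a, b)$ and $t = 0$, then $(\cA, \cB) = (\cA^S, \cB^S)$ for some $S \subseteq [n]$ with $|S| = n - m_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\cC := \{[n] \setminus A : A \in \cA\}$. Then $\cB \subseteq \binom{[n]}{k} \setminus \partial_k \cC$, and Theorem~\ref{thm:kk} gives \ref{itm:bound}. In \ref{itm:unique}, this inclusion must be an equality, and $|\partial_k \cC| = \binom{m_0}{k}$. By Lemma~\ref{lem:equality}, $\cC = \binom{M}{r}$ with $|M| = m_0$, and we take $S := [n] \setminus M$.
\end{proof}

\subsection{Changing the last entry}

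Let $(a_+, b_+)$ and $(a_-, b_-)$ be obtained from the formulas for $a$ and $b$ by replacing $m_t$ with $m_t + 1$ and $m_t - 1$, respectively. The modified sequences need not be cascades. If $a > 1$, then $t \geq 1$ or $m_0 > r$, hence $a_- > 0$.

For instance, let $n = 9$, $k = 4$ and $a = 36 = \binom{7}{5} + \binom{6}{4}$. Then $b = 71$, $(a_+, b_+) = (56, 56)$ and $(a_-, b_-) = (26, 81)$.

The usual construction showing that Theorem~\ref{thm:kk} is sharp realizes all three pairs.

\begin{lemma} \label{lem:construction}
Let $1 \leq a < \binom{n - 1}{k - 1}$. Each of $(a, b)$, $(a_+, b_+)$ and $(a_-, b_-)$ equals $(|\cA|, |\cB|)$ for some families $\cA, \cB \subseteq \binom{[n]}{k}$ such that $\cA, \dots, \cA, \cB$ are cross-intersecting and $|\cB| \geq \binom{n - 1}{k - 1}$.
\end{lemma}

\begin{proof}
Let $\ell_i := m_i$ for $i < t$, and let $\ell_t$ be $m_t$, $m_t + 1$ or $m_t - 1$, as appropriate. For $0 \leq i \leq t$, the set $P_i := \{m_h + 1 : 0 \leq h < i\}$ is disjoint from $[\ell_i]$. Put
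\[
  \cD_i := \{P_i \cup X : X \subseteq [\ell_i]\}, \qquad \cD := \cD_0 \cup \dots \cup \cD_t.
\]
For $i < j$, the point $m_i + 1$ lies in every member of $\cD_j$ and in no member of $\cD_i$. So the union is disjoint, and $\cD$ has $\sum_i \binom{\ell_i}{q - i}$ members of size $q$. Also, $\cD$ is closed under taking subsets: if $Y \subseteq P_j \cup [\ell_j]$, and $i \leq j$ is the largest index with $P_i \subseteq Y$, then $Y \setminus P_i \subseteq [\ell_i]$. Hence
\[
  \cA := \left\{A \in \binom{[n]}{k} : [n] \setminus A \in \cD\right\} \quad \text{and} \quad \cB := \binom{[n]}{k} \setminus \cD
\]
are cross-intersecting and have the required sizes.

Since $a < \binom{n - 1}{r}$, we have $m_0 \leq n - 2$, so no member of $\cD$ contains $n$. Therefore all members of $\cA$ contain $n$, and $\cB$ includes all $k$-sets containing $n$.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

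We first compare the values of $g$ at the three pairs of Lemma~\ref{lem:construction}. The lower bound that we obtain does not depend on the cascade.

\begin{proposition} \label{prop:comparison}
Let $1 < a < \binom{n - 1}{k - 1}$, so that $k \geq 2$. If $g(a, b) \geq g(a_+, b_+)$ and $g(a, b) \geq g(a_-, b_-)$, then
\begin{equation} \label{eq:key}
  \left(\frac{b}{b_+}\right)^c \geq \frac{n - 2}{2 k - 2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $m := m_t$, $u := r - t$ and $v := k - t$, so that $m \geq u \geq 1$ and $u - v = n - 2 k > 0$. By Pascal's rule,
\begin{align*}
  a_+ - a & = \binom{m}{u - 1}, & a - a_- & = \binom{m - 1}{u - 1}, \\
  b - b_+ & = \binom{m}{v - 1}, & b_- - b & = \binom{m - 1}{v - 1}.
\end{align*}
Since $a_+ > a$ and $g$ is strictly increasing, the assumption forces $b_+ < b$. Hence $v \geq 1$, and all four differences are positive. Lemma~\ref{lem:three-points}, applied to $a_- < a < a_+$ and $b_+ < b < b_-$, gives
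\[
  \left(\frac{b}{b_+}\right)^c \geq \frac{1 + \frac{m}{m - u + 1}}{1 + \frac{m}{m - v + 1}} = 1 + \frac{m}{2 m - v + 1} \cdot \frac{n - 2 k}{m - u + 1}.
\]
Here $2 m - v + 1 \leq 2 m$, and $m - u + 1 \leq k - 1$ because $m + t \leq m_0 \leq n - 2$. So the right-hand side is at least $1 + \frac{n - 2 k}{2 (k - 1)} = \frac{n - 2}{2 k - 2}$.
\end{proof}

It remains to apply \eqref{eq:key} to an extremal tuple and to bound $b / b_+$ from above.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Permuting the families together with the variables of $f$, assume that $\cF_d$ is a largest family. Let $a := \max_{i < d} |\cF_i|$. By Corollary~\ref{cor:bound}\ref{itm:bound}, $|\cF_d| \leq b$.

\medskip
\noindent{\em Step 1: the sizes are $(a, \dots, a, b)$.}
If $a \geq \binom{n - 1}{k - 1} = \binom{n - 1}{r}$, then Corollary~\ref{cor:bound}\ref{itm:bound}, applied with the one-term cascade $(n - 1)$, gives $a \leq |\cF_d| \leq \binom{n - 1}{k - 1}$. In this case, $t = 0$ and $a = b = \binom{n - 1}{k - 1}$, and $d$ copies of $\cA^{\{n\}}$ have the sizes $(a, \dots, a, b)$. If $a < \binom{n - 1}{k - 1}$, then Lemma~\ref{lem:construction} provides cross-intersecting families of these sizes. In both cases, maximality and the strict monotonicity of $f$ imply
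\[
  |\cF_1| = \dots = |\cF_{d - 1}| = a \quad \text{and} \quad |\cF_d| = b.
\]
Thus the maximum is $g(a, b)$. By Lemma~\ref{lem:construction} and Proposition~\ref{prop:comparison}, \eqref{eq:key} holds whenever $1 < a < \binom{n - 1}{k - 1}$.

\medskip
\noindent{\em Step 2: the structure.}
Suppose that $t \geq 1$. Then $1 < a < \binom{n - 1}{k - 1}$. We have $b_+ \geq \binom{n - 1}{k - 1}$ by Lemma~\ref{lem:construction}, and $m_t + t \leq m_0 \leq n - 2$ gives
\[
  b - b_+ = \binom{m_t}{k - t - 1} \leq \binom{m_t + t - 1}{k - 2} \leq \binom{n - 2}{k - 2} \leq \frac{k - 1}{n - 1} \, b_+.
\]
Using $n - 2 > (k - 1)(c + 2)$, and $e^{z / (1 + z)} \leq 1 + z$ with $z = c / 2$, we obtain
\[
  \left(\frac{b}{b_+}\right)^c \leq \left(1 + \frac{k - 1}{n - 1}\right)^c \leq e^{c / (c + 2)} \leq 1 + \frac{c}{2} < \frac{n - 2}{2 k - 2},
\]
contrary to \eqref{eq:key}.

Hence $t = 0$, and $s := n - m_0$ satisfies $1 \leq s \leq k$. By Corollary~\ref{cor:bound}\ref{itm:unique}, for each $i < d$ we have $(\cF_i, \cF_d) = (\cA^S, \cB^S)$ with $|S| = s$. The set $S$ does not depend on $i$, because it is determined by the nonempty family $\binom{[n]}{k} \setminus \cF_d = \binom{[n] \setminus S}{k}$.

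\medskip
\noindent{\em Step 3: the size of $S$.}
Suppose that $2 \leq s \leq k - 1$. Then $1 < a = \binom{n - s}{r} < \binom{n - 1}{r}$, so \eqref{eq:key} holds. Now $b = \sum_{j = 1}^s \binom{n - j}{k - 1}$, and $b_+$ is this sum without its last term, which is the smallest. Therefore $b / b_+ \leq s / (s - 1)$, and
\begin{equation} \label{eq:s}
  \frac{n - 2}{2 k - 2} \leq \left(\frac{s}{s - 1}\right)^c \leq 2^c.
\end{equation}
In particular, $n \leq (k - 1) 2^{c + 1} + 2$, which proves \ref{itm:main-ends}.

If $n \geq 2 (c + 1) k$, then the left-hand side of \eqref{eq:s} exceeds $\frac{n}{2 k} \geq c + 1$. Thus $2^c > c + 1$, which forces $c > 1$. By Bernoulli's inequality and \eqref{eq:s},
\[
  1 - \frac{c}{s} \leq \left(1 - \frac{1}{s}\right)^c < \frac{1}{c + 1}.
\]
So $s < c + 1$, that is, $s \leq \lceil c \rceil$, which proves \ref{itm:main-c}.
\end{proof}

\begin{thebibliography}{99}

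\bibitem{AK97}
R.~Ahlswede and L.~H.~Khachatrian, The complete intersection theorem for systems of finite sets, {\em European J. Combin.} 18 (1997), 125--136.

\bibitem{Day74}
D.~E.~Daykin, Erd\H{o}s--Ko--Rado from Kruskal--Katona, {\em J. Combin. Theory Ser. A} 17 (1974), 254--255.

\bibitem{EKR61}
P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, {\em Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{FG86}
Z.~F\"uredi and J.~R.~Griggs, Families of finite sets with minimum shadows, {\em Combinatorica} 6 (1986), 355--363.

\bibitem{HM67}
A.~J.~W.~Hilton and E.~C.~Milner, Some intersection theorems for systems of finite sets, {\em Quart. J. Math. Oxford Ser. (2)} 18 (1967), 369--384.

\bibitem{HP}
Y.~Huang and Y.~Peng, Non-empty pairwise cross-intersecting families, arXiv:2306.03473.

\bibitem{Kat68}
G.~O.~H.~Katona, A theorem of finite sets, in {\em Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Akad\'emiai Kiad\'o, 1968, 187--207.

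\bibitem{Kee08}
P.~Keevash, Shadows and intersections: stability and new proofs, {\em Adv. Math.} 218 (2008), 1685--1703.

\bibitem{Kru63}
J.~B.~Kruskal, The number of simplices in a complex, in {\em Mathematical Optimization Techniques}, University of California Press, 1963, 251--278.

\bibitem{MT89}
M.~Matsumoto and N.~Tokushige, The exact bound in the Erd\H{o}s--Ko--Rado theorem for cross-intersecting families, {\em J. Combin. Theory Ser. A} 52 (1989), 90--97.

\bibitem{Mor85}
M.~M\"ors, A generalization of a theorem of Kruskal, {\em Graphs Combin.} 1 (1985), 167--183.

\bibitem{Pyb86}
L.~Pyber, A new generalization of the Erd\H{o}s--Ko--Rado theorem, {\em J. Combin. Theory Ser. A} 43 (1986), 85--90.

\bibitem{SFQ22}
C.~Shi, P.~Frankl and J.~Qian, On non-empty cross-intersecting families, {\em Combinatorica} 42 (2022), 1513--1525.

\bibitem{Tok}
N.~Tokushige, When are stars the largest cross-intersecting families?, arXiv:1810.06820.

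\bibitem{XZ26}
Z.~Xiang and H.~Zhang, Sizes of cross-intersecting families, arXiv:2610.38328, 2026.

\end{thebibliography}

\end{document}
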